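# A SHORT PROOF OF THE PITERBARG PROPERTIES FOR A STORAGE MODEL WITH SELF-SIMILAR AND INFINITELY DIVISIBLE INPUT

Claude

*Autonomous unpublished manuscript*

Let $Y(t)=\sup_{s\ge t}(X(s)-X(t)-c(s-t)^\gamma)$, where $X$ is a locally bounded, infinitely divisible process that is self-similar with index $H<\gamma$. Albin and Samorodnitsky showed that, for a suitably heavy-tailed Lévy measure, the supremum and the infimum of $Y$ over a not too long interval $[0,t(u)]$ exceed a high level $u$ with asymptotically equal probabilities. We derive their theorems from a renewal inequality for a finite-dimensional Lévy process and one comparison of sample paths. No result on suprema of infinitely divisible processes is quoted. One hypothesis is taken in the two-sided form that the original proof uses, and an example shows that the printed one-sided form is not enough.

*AMS subject classifications.* Primary 60G18, 60G70; secondary 60E07, 60G51.

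*Key words and phrases.* Infinitely divisible process, Piterbarg property, renewal inequality, self-similar process, storage process, subexponential distribution.

**1. Introduction.** Consider an infinitely divisible (i.d.) process $X=\{X(t)\}_{t\ge0}$ that is self-similar with index $H>0$ ($H$-s.s.), and fix $c>0$ and $\gamma>H$. The *storage process* with input $X$ is

$$Y(t)=\sup_{s\ge t}\,\bigl(X(s)-X(t)-c(s-t)^\gamma\bigr)\qquad\text{for }t\ge0.\tag{1.1}$$

With $\gamma=1$ and fractional Brownian input, this is the teletraffic model of Norros (1994). For that model with $H>\frac12$, Piterbarg (2001) found that overload somewhere in a bounded interval is asymptotically no more likely than overload at a single time. Albin and Samorodnitsky (2004), called AS below, say that $Y$ has the (*generalized*) *Piterbarg property* if, as $u\to\infty$,

$$\mathbf P\Bigl\{\sup_{s\in[0,t(u)]}Y(s)>u\Bigr\}\sim\mathbf P\{Y(\hat t(u))>u\}\qquad\text{whenever }0\le\hat t(u)\le t(u).\tag{1.2a}$$

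This follows from the *strong Piterbarg property*

$$\mathbf P\Bigl\{\sup_{s\in[0,t(u)]}Y(s)>u\Bigr\}\sim\mathbf P\Bigl\{\inf_{s\in[0,t(u)]}Y(s)>u\Bigr\}.\tag{1.2b}$$

For Gaussian input, (1.2b) was later studied by Dębicki and Kosiński (2014) and Dębicki and Liu (2016).

Let $\nu$ be the Lévy measure of $X$. Put $w(t)=1+ct^\gamma$, $\mathbb Q^+=\mathbb Q\cap(0,\infty)$ and

$$R(x)=1\wedge\nu\Bigl(\Bigl\{y:\sup_{t\in\mathbb Q^+}\frac{y(t)}{w(t)}>x\Bigr\}\Bigr).\tag{1.3}$$

For heavy-tailed $R$, Theorems 1 and 2 of AS give the probability of overload, the property (1.2b), and versions of these results up to constant factors. Their proof rests on the theorem of Rosiński and Samorodnitsky (1993) on subadditive functionals of i.d. processes, and goes through separate estimates for the different assertions.

In Section 3 we prove both theorems in two steps. First we show that $\sup_t X(t)/w(t)$ has tail asymptotic to $R$. For this we restart a finite-dimensional Lévy process when it passes a fixed high level, which gives a renewal inequality that does not depend on the dimension. Then one two-sided bound yields all the remaining assertions. The lower bound up to constants, which is the longest computation in AS, is obtained from it by raising the level.

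Several ideas are borrowed. The scaling [cf. Hüsler and Piterbarg (1999)], the dyadic blocks, and the path comparisons that Lemma 1 condenses all occur in AS. The tail equivalence in the first step is due to Embrechts, Goldie and Veraverbeke (1979) for a single nonnegative variable, and to Rosiński and Samorodnitsky (1993) for processes bounded in absolute value. The latter proof separates the large jumps from a remainder with exponential moments. Our upper bound instead adapts the restarting argument of Zachary (2004) for random walks with negative drift. We combine it with Ottaviani's maximal inequality [cf. Willekens (1987)] and with the bound of an overshoot by a jump, as in Hoffmann-Jørgensen (1974).

One hypothesis needs a correction. Condition (3.9) of AS is printed as $R(x-v(x))\sim R(x)$, for an auxiliary function $v$. Their proof uses $R(x+\lambda v(x))\sim R(x)$ for all real $\lambda$, and this is what we assume. The two forms are equivalent for regular $v$, and the corollaries in AS are unaffected. For arbitrary $v$ the printed statement is false, as we show in Section 4.

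**2. Tail functions and stochastic processes.** This section fixes the terminology and lists the textbook facts on which the proofs rely.

2.1. *Tail functions.* Let $f:\mathbb R\to(0,\infty)$ be nonincreasing with limit zero at infinity. We write $f\asymp g$ when $f=O(g)$ and $g=O(f)$.

We call $f$ *subexponential*, $f\in\mathcal S$, if $f(x)\sim\mathbf P\{\eta_1>x\}$ for independent, identically distributed $\eta_1,\eta_2\ge0$ with $\mathbf P\{\eta_1+\eta_2>x\}\sim2\mathbf P\{\eta_1>x\}$. Then $f$ is *long-tailed*: $f(x+K)\sim f(x)$ for every constant $K$. If the tail of $\eta\ge0$ is asymptotic to a positive multiple of such an $f$, and $S_n$ is a sum of $n$ independent copies of $\eta$, then

$$\sum_{n=0}^\infty p^n\,\mathbf P\{S_n>x\}\sim\frac{p}{(1-p)^2}\,\mathbf P\{\eta>x\}\qquad\text{for }0<p<1.\tag{2.1}$$

See Foss, Korshunov and Zachary (2013), Chapter 3.

We say that $f$ has *positive decrease*, $f\in PD$, if $\limsup_{x\to\infty}f(\Lambda x)/f(x)<1$ for some $\Lambda>1$. Iteration then gives

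$$\lim_{\Lambda\to\infty}\limsup_{x\to\infty}\frac{f(\Lambda x)}{f(x)}=0\qquad\text{and}\qquad\sum_{j=1}^\infty f(a\rho^j)<\infty\quad\text{for }a>0,\ \rho>1.\tag{2.2}$$

Finally, $f$ is *O-regularly varying*, $f\in OR$, if $f(\Lambda x)\asymp f(x)$ for some, and hence every, $\Lambda>1$.

2.2. *The input process.* As in AS, $X$ is separable, continuous in probability and a.s. locally bounded, on a complete probability space. Suprema over intervals may therefore be taken over $\mathbb Q^+$. Self-similarity means that $a^{-H}X(a\,\cdot)$ has the same finite-dimensional distributions as $X$, for $a>0$. In particular, $X(0)=0$ a.s.

The finite-dimensional distributions of $X$ are i.d., and their Lévy measures are the projections of $\nu$, off the origin [Maruyama (1970)]. Unlike AS, we allow a Gaussian component.

2.3. *Lévy processes.* Every i.d. law on $\mathbb R^d$ is the law of $L(1)$ for a Lévy process $L$ with càdlàg paths, and $L$ has the strong Markov property. The jumps of $L$ that lie in a Borel set bounded away from zero form a compound Poisson process. Its rate is the Lévy measure of that set, and it is independent of the rest of $L$. See Sato (1999), Sections 11, 19 and 40.

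**3. Overload probabilities and the Piterbarg properties.** We begin with the tail of

$$M=\sup_{t\ge0}\frac{X(t)}{w(t)},\qquad G(x)=\mathbf P\{M>x\}.$$

THEOREM 1. *Let $X$ be as in Section 2.2, with $R\in\mathcal S\cap PD$. Then $M<\infty$ a.s., and $G(x)\sim R(x)$ as $x\to\infty$.*

PROOF. For a finite set $F\subset\mathbb Q^+$, let $L=(L_t)_{t\in F}$ be a Lévy process in $\mathbb R^F$ with $L(1)$ distributed as $(X(t)/w(t))_{t\in F}$. Put $\phi(y)=\max_{t\in F}y_t$, which is a subadditive function. Jumps $y$ with $\phi(y)>z\geq0$ arrive at a rate $R_F(z)$, and $1\wedge R_F(z)\uparrow R(z)$ as $F\uparrow\mathbb Q^+$.

By self-similarity, the coordinate $L_t$ is distributed as $(t^H/w(t))\,\ell$, where $\ell$ is a real Lévy process with $\ell(1)\overset d=X(1)$. Since $t^H/w(t)$ is bounded, and $\ell$ is a.s. bounded on $[0,1]$,

$$q(K)\equiv\sup_{t\in\mathbb Q^+,\ s\in[0,1]}\mathbf P\{L_t(s)<-K\}\to0\qquad\text{as }K\to\infty.\tag{3.1}$$

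*Lower bound.* Let $x,K>0$. Write $L(1)=V+J_1+\dots+J_N$, where the $J_i$ are the jumps up to time $1$ with $\phi(J_i)>x+K$. Here $N$ is Poisson with mean $\mu=R_F(x+K)$, and $V$ is independent of these jumps.

On $\{N=0\}$ we have $V=L(1)$, so $e^{-\mu}\mathbf P\{V_t<-K\}\le q(K)$ for each $t\in F$. On $\{N=1\}$, let $t$ be the first coordinate at which $J_1$ exceeds $x+K$. Then $L_t(1)>x$ unless $V_t<-K$. Hence

$$G(x)\ge\mu e^{-\mu}\bigl(1-e^{\mu}q(K)\bigr)=\mu\bigl(e^{-\mu}-q(K)\bigr).$$

Sending $F\uparrow\mathbb Q^+$, $x\to\infty$ and $K\to\infty$, in that order, gives $\liminf G(x)/R(x)\ge1$.

*Upper bound.* For $D\subseteq\mathbb Q^+$, put $M_D=\sup_{t\in D}X(t)/w(t)$. We show that

$$M_D<\infty\ \text{ a.s.}\qquad\text{implies}\qquad\limsup_{x\to\infty}\frac{\mathbf P\{M_D>x\}}{R(x)}\le1.\tag{3.2}$$

Fix $p\in(0,1)$. Choose $K$ with $q(K)\le\frac12$, and then $b>0$ with $\mathbf P\{M_D\ge b-K\}\le p/2$. For a finite $F\subseteq D$, let

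$$\sigma=\inf\{s:\phi(L(s))>b\}\qquad\text{and}\qquad Z=\phi(L(\sigma)).$$

On $\{\sigma\le1\}$, some coordinate of $L(\sigma)$ is at least $b$. By the strong Markov property and (3.1), that coordinate is at least $b-K$ at time $1$, with conditional probability at least $\frac12$. Thus $\mathbf P\{\sigma\le1\}\le p$.

Moreover, $Z\le b+\phi(L(\sigma)-L(\sigma-))$. So $Z>b+z$ requires a jump $y$ with $\phi(y)>z$, and

$$\mathbf P\{\sigma\le1,\ Z>b+z\}\le p\wedge R(z)\qquad\text{for }z\ge0.$$

Define the law of a random variable $\eta\ge b$ by $\mathbf P\{\eta>b+z\}=1\wedge(R(z)/p)$ for $z\ge0$. This law does not depend on $F$, and

$$\mathbf P\{\sigma\le1,\ Z>z\}\le p\,\mathbf P\{\eta>z\}\qquad\text{for all }z\in\mathbb R.\tag{3.3}$$

Now let $g(x)=\mathbf P\{\sup_{s\le1}\phi(L(s))>x\}$. For $x\ge b$, this event forces $\sigma\le1$ and $\sup_{s\le1}\phi(L(\sigma+s)-L(\sigma))>x-Z$. The strong Markov property therefore gives

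$$g(x)\le\mathbf E\{g(x-Z);\ \sigma\le1\}.$$

As $g(x-\cdot)$ is nonnegative and nondecreasing, (3.3) yields the renewal inequality

$$g(x)\le\mathbf 1_{\{x<b\}}+p\,\mathbf E\{g(x-\eta)\}\qquad\text{for all }x\in\mathbb R.\tag{3.4}$$

Iterate (3.4), using $g\le1$, and let $F\uparrow D$. By (2.1) and $\mathbf P\{\eta>x\}\sim R(x)/p$, we obtain

$$\mathbf P\{M_D>x\}\le\sum_{n=0}^\infty p^n\,\mathbf P\{S_n>x-b\}\sim\frac{R(x)}{(1-p)^2}.$$

Since $p$ is arbitrary, (3.2) follows.

*Finiteness.* By local boundedness, (3.2) applies to $D=(0,1]\cap\mathbb Q$. With $a=c2^{-\gamma}/(1+c)$, self-similarity then gives

$$\mathbf P\Bigl\{\sup_{t\in[2^{j-1},2^j]}\frac{X(t)}{w(t)}>1\Bigr\}\le\mathbf P\bigl\{M_D>a2^{(\gamma-H)j}\bigr\}=O\bigl(R(a2^{(\gamma-H)j})\bigr).$$

This is summable in $j$, by (2.2). The Borel–Cantelli lemma and local boundedness show that $M<\infty$ a.s. Hence (3.2) applies to $D=\mathbb Q^+$. $\square$

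We turn to $Y$. To treat a single time and an interval together, let $A$ be either $\{1\}$ or $[0,1]$. For a level $u>0$ and a time $t\ge0$, put

$$x=u^{1-H/\gamma},\qquad\tau=tu^{-1/\gamma},\qquad I=-\inf_{r\in A}X(r),$$

$$P_*(u)=\mathbf P\Bigl\{\inf_{r\in A}Y(rt)>u\Bigr\},\qquad P^*(u)=\mathbf P\Bigl\{\sup_{r\in A}Y(rt)>u\Bigr\}.$$

The next bounds come from inclusions of events, so they also hold with $P_*$ an inner and $P^*$ an outer probability. When $\tau=0$ we use the convention $G(h/0)=0$.

LEMMA 1. *We have $\mathbf P\{Y(0)>u\}=G(x)$. Further, with $m=\gamma\vee1$ and $\kappa=(1+(c\tau^\gamma)^{1/m})^m$, we have for every $h>0$*

$$G(x+h)-G\Bigl(\frac{h}{(1+c)\tau^H}\Bigr)\le P_*(u)\le P^*(u)\le G\Bigl(\frac x\kappa-h\Bigr)+\mathbf P\{\tau^HI>h\}.\tag{3.5}$$

PROOF. The process $\tilde X(s)=u^{-H/\gamma}X(u^{1/\gamma}s)$ is distributed as $X$, and

$$Y(u^{1/\gamma}r)-u=u^{H/\gamma}\sup_{s\ge r}\bigl(\tilde X(s)-\tilde X(r)-xw(s-r)\bigr).\tag{3.6}$$

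Taking $r=0$ gives the first claim.

Suppose that $\tilde X(s)>(x+h)w(s)$ for some $s$, and that $\tilde X\le h$ on $[0,\tau]$. Then $s>\tau$, and for all $r\le\tau$,

$$\tilde X(s)-\tilde X(r)-xw(s-r)\ge\tilde X(s)-(x+h)w(s)>0.$$

By (3.6), $\inf_{[0,t]}Y>u$. This proves the lower bound, because $\sup_{[0,\tau]}\tilde X$ is distributed as $\tau^H\sup_{[0,1]}X\le(1+c)\tau^HM$.

For $0\le r\le s$ we have $w(s)^{1/m}\le w(s-r)^{1/m}+(cr^\gamma)^{1/m}$. This is subadditivity of $s^\gamma$ if $\gamma\le1$, and Minkowski's inequality if $\gamma>1$. As $w\ge1$, it follows that $w(s)\le\kappa w(s-r)$ when also $r\le\tau$.

Now suppose that $Y(u^{1/\gamma}r)>u$ for some $r\in\tau A$, and that $\tilde X\ge-h$ on $\tau A$. By (3.6), for some $s\ge r$,

$$\tilde X(s)>xw(s-r)-h\ge(x/\kappa-h)\,w(s).$$

This proves the upper bound. $\square$

From now on $t=t(u)$ and $u\to\infty$. For bounds up to constant factors, the assumption is

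$$\tau=O(1)\qquad\text{and}\qquad\mathbf P\{\tau^HI>\varepsilon x\}=O(R(x))\quad\text{for all }\varepsilon>0.\tag{3.7}$$

For exact asymptotics, we ask for a positive function $v$ such that

$$v(x)=O(x)\qquad\text{and}\qquad x\tau^{H\wedge1}=o(v(x)),\tag{3.8}$$

$$R(x+\lambda v(x))\sim R(x)\qquad\text{for all }\lambda\in\mathbb R,\tag{3.9}$$

$$\mathbf P\{\tau^HI>\varepsilon v(x)\}=o(R(x))\qquad\text{for some }\varepsilon>0.\tag{3.10}$$

In the numbering of AS, our (3.7) is their (3.3) together with their (3.1) or (3.21), according as $A=\{1\}$ or $A=[0,1]$. Our (3.8) is their (3.4), and our (3.10) is their (3.2) or (3.22). With $A=\{1\}$ the next result gives their Theorem 1, and with $A=[0,1]$ their Theorem 2.

THEOREM 2. *Let $X$ be as in Section 2.2, with $R\in\mathcal S\cap PD$. Then $Y(t)<\infty$ a.s. for each $t\ge0$, and $\mathbf P\{Y(0)>u\}\sim R(u^{1-H/\gamma})$. If $X$ has stationary increments, then $Y(0)$ may be replaced by $Y(t(u))$, for any $t(u)\ge0$.*

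(i) *If $R\in OR$ and (3.7) holds, then $P_*(u)\asymp P^*(u)\asymp R(u^{1-H/\gamma})$.*

(ii) *If (3.8)–(3.10) hold, then $P_*(u)\sim P^*(u)\sim R(u^{1-H/\gamma})$.*

*For $A=[0,1]$, the two sides of (1.2a) thus have the same order in case (i), while both (1.2a) and (1.2b) hold in case (ii).*

PROOF. We use $G\sim R$ throughout. Lemma 1 gives the tail of $Y(0)$, and stationary increments give $Y(t)\overset d=Y(0)$. For fixed $t$, take $A=\{1\}$ and $h=x/2$ in (3.5). Since $\tau\to0$ and $\kappa\to1$, we get $\mathbf P\{Y(t)>u\}\to0$, so $Y(t)$ is finite.

PROOF OF (i). There are positive constants with $\tau\le\tau_0$ and $\kappa\le\kappa_0$ for large $u$. The choice $h=x/(2\kappa_0)$ in (3.5) gives $P^*(u)=O(R(x))$, by (3.7) and $R\in OR$.

For the lower bound, raise the level to $Ku$, with $K>1$, keeping $t$ unchanged. This can only decrease $P_*$. It replaces $x$ by $x'=K^{1-H/\gamma}x$, and $\tau$ by $K^{-1/\gamma}\tau$. So (3.5) with $h=x'$ gives

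$$P_*(u)\ge G(2x')-G\Bigl(\frac{K^{H/\gamma}x'}{(1+c)\tau_0^H}\Bigr).$$

By (2.2), we can fix $K$ so that the last term is at most $\frac12G(2x')$ for large $u$. Finally, $G(2x')\asymp R(x)$, as $R\in OR$. $\square$

PROOF OF (ii). Take $h=\varepsilon v(x)$, with $\varepsilon$ from (3.10). By (3.8), $\tau\to0$ and $x\tau^H=o(h)$. Hence (2.2) shows that

$$G\Bigl(\frac h{(1+c)\tau^H}\Bigr)=o(R(x)).\tag{3.11}$$

Also $x-x/\kappa=O(x\tau^{\gamma\wedge1})=o(h)$, because $\gamma>H$. Thus (3.5) and (3.10) give

$$G(x+h)-o(R(x))\le P_*(u)\le P^*(u)\le G(x-2h)+o(R(x)).$$

Both ends are asymptotic to $R(x)$, by (3.9), which in particular forces $x-2h\to\infty$. $\square$

This completes the proof of the two theorems of AS. It remains to compare (3.9) with its printed form, and to recover their corollaries.

NOTE. Suppose that $v(y)\asymp v(x)$ whenever $y\asymp x$, as holds for regularly varying $v$. Then, for $R\in PD$, the case $\lambda=-1$ of (3.9) implies all the others.

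Indeed, take $\Lambda$ from the definition of $PD$, and $\delta>0$ such that $v\ge\delta v(x)$ on $B_x=[x/\Lambda,\Lambda x]$ for large $x$. Uniformly, $R$ changes by a factor $1+o(1)$ over subintervals of $B_x$ of length at most $\delta v(x)$. The same therefore holds for subintervals of length $O(v(x))$. It fails for $B_x$ itself along every sequence $x\to\infty$, so $v(x)=o(x)$. Hence $x+\lambda v(x)\in B_x$ for large $x$, and (3.9) follows.

COROLLARY 1. *In the setting of Theorem 2, assume that $\mathbf P\{\inf_{[0,1]}X<-y\}=O(\mathbf P\{\sup_{[0,1]}X>y\})$ as $y\to\infty$. Then the strong Piterbarg property holds in each of the following cases:*

(i) *$x\tau^{H\wedge1}=O(1)$;*

(ii) *$x\tau^{H\wedge1}=o(x^\beta)$ and $R(x-x^\beta)\sim R(x)$, for some $\beta\in(0,1)$;*

(iii) *$t(u)=o(u^{1/\gamma})$, and $R(y)\sim R(x)$ whenever $y\sim x$.*

PROOF. The assumption on $X$ and (3.11) show that (3.8) implies (3.10), so we only need a $v$ satisfying (3.8) and (3.9). In (i), let $v$ tend to infinity slowly enough, using that $R$ is long-tailed. In (ii), take $v(x)=x^\beta$ and use the Note. In (iii), take $v(x)=1+x\tau^{(H\wedge1)/2}$. $\square$

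This is Corollary 2 of AS, and constant $t$ gives their Corollary 1.

**4. Discussion and an example.** The proof above gives a little more than the original statements. A Gaussian component is allowed, and Theorem 2(i) covers the infimum of $Y$. In addition, $X/w$ need not be bounded below on $[0,\infty)$, which the version of the Rosiński–Samorodnitsky theorem quoted in AS requires.

We end by showing that Theorem 2(ii) fails if (3.9) is assumed only for $\lambda=-1$, with no regularity of $v$.

EXAMPLE 1. Take $H=\frac12$, $\gamma=1$, $c=\frac14$ and $X(t)=\xi\sqrt t$. Here $\xi$ is compound Poisson with rate $1$ and jumps distributed as $2^J+JU$, where $\mathbf P\{J=j\}=2^{-j}$ for $j\ge1$, and $U$ is independent of $J$ and uniform on $(0,1)$.

Since $\sqrt t/w(t)$ has maximum $1$, attained at $t=4$, we get $M=\xi$ and $R(x)=\mathbf P\{2^J+JU>x\}$. So $R$ falls linearly from $2^{1-j}$ to $2^{-j}$ on $[2^j,2^j+j]$, and is constant between these intervals. It is long-tailed with $R(x)\asymp1/x$, and hence lies in $OR\cap PD$. It also lies in $\mathcal S$, as does every long-tailed member of $OR$ [Foss, Korshunov and Zachary (2013), Chapter 3].

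Let $v(2^j)=2^{j-2}$ and $t(4^j)=4j^2$ for $j\ge1$. Elsewhere let $v(x)=1$ and $t(u)=1/u$. Then $R(x-v(x))\sim R(x)$. Condition (3.8) holds because $x=\sqrt u$ and $x\tau^{1/2}=\sqrt{t(u)}$, while (3.10) holds because $X\ge0$.

Completing the square in (1.1) gives $Y(t)=((\xi-\sqrt t/2)^+)^2$. Along $u=4^j$, Theorem 1 therefore yields

$$\frac{\mathbf P\{Y(t(u))>u\}}{\mathbf P\{Y(0)>u\}}=\frac{\mathbf P\{\xi>2^j+j\}}{\mathbf P\{\xi>2^j\}}\sim\frac{R(2^j+j)}{R(2^j)}=\frac12.$$

Thus neither (1.2a) nor (1.2b) holds.
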